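\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hvol}{\widehat{\vol}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Ding}{\mathrm{Ding}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dbar}{\bar{\partial}}

\begin{document}

\title[A short proof of Liu's volume bound]{A short proof of Liu's volume
bound for singular K\"ahler-Einstein Fano varieties}
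\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liu's theorem that the volume of an
$n$-dimensional K\"ahler-Einstein $\bQ$-Fano variety is at most
$(1+\frac1n)^n\,\lct^n\cdot\mult$ for every ideal cosupported at a point,
and of its version for real valuations. The proof goes from the
K\"ahler-Einstein equation to the inequality by two applications of
H\"ormander's $L^2$ estimate on the smooth locus. It uses no stability
condition, Monge-Amp\`ere energy or weak geodesic. A separate short
argument covers Ding-semistable varieties.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{$\bQ$-Fano variety} we mean a complex projective klt variety
$X$ with ample anti-canonical divisor. In a fixed dimension $n\geq 2$ the
volumes $((-K_X)^n)$ of these varieties are unbounded, but a
K\"ahler-Einstein metric forces $((-K_X)^n)\leq (n+1)^n$. Berman and
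Berndtsson \cite{bb17} proved this for manifolds carrying a
$\bC^*$-action with finitely many fixed points, and Fujita \cite{fuj18}
proved it in general. Liu then found a sharper bound that takes the
singularities of $X$ into account.

\begin{thm}[{\cite[Theorem 1]{liu18}}]\label{ideal}
If an $n$-dimensional $\bQ$-Fano variety $X$ carries a K\"ahler-Einstein
metric, then every closed subscheme $Z\subset X$ whose support is a single
closed point $p$ satisfies
\begin{equation}\label{ineq1}
 ((-K_X)^n)\leq\left(1+\frac1n\right)^n\lct(X;I_Z)^n\,\mult_ZX.
\end{equation}
\end{thm}

The bound can also be expressed through Li's normalized volume
$\hvol(v)=A_X(v)^n\vol(v)$ of a valuation \cite{li18}.

\begin{thm}[{\cite[Theorem 2]{liu18}}]\label{valuation}
For $X$ as in Theorem \ref{ideal}, every real valuation $v$ of $\bC(X)$
centered at a closed point satisfies
\begin{equation}\label{ineq2}
 ((-K_X)^n)\leq\left(1+\frac1n\right)^n\hvol(v).
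\end{equation}
\end{thm}

The proofs of these theorems that we know all pass through a stability
condition. First, a K\"ahler-Einstein metric minimizes the Ding functional.
On a singular variety this rests on finite energy pluripotential theory
and on convexity along weak geodesics \cite{bbegz}. Second, Berman's
formula for the slope of that functional along the geodesic ray of a test
configuration gives Ding-semistability \cite{ber16}. Third, approximating
filtrations by test configurations gives an inequality for integrals of
volume functions \cite{fuj18,fuj19,li17}. Fourth, one counts sections.
The treatment of Blum and Jonsson \cite[Theorem D]{bj20} isolates the
fourth step by bounding the volume in terms of the stability threshold
$\delta(X)$. To apply it to a K\"ahler-Einstein variety one needs
$\delta(X)\geq1$, which is what the first three steps provide. On
manifolds, Rubinstein, Tian and Zhang \cite{rtz21} pass from the Ding
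functional to $\delta(X)$ in another way, by quantizing the
Monge-Amp\`ere energy. There are also recent proofs of the bound
$(n+1)^n$ by jets or by Green functions \cite{ds26,lz26,xz26}. They work
at smooth points and do not give \eqref{ineq1}.
\medskip

In this note we deduce \eqref{ineq1} directly from the K\"ahler-Einstein
equation. Let $\mu$ be the volume form of the metric, scaled to have mass
one. Take an orthonormal basis $(s_i)$ of the $L^2$ sections of $-kK_X$
that is adapted to the powers of $I_Z$. Let $a_i$ be the $I_Z$-adic order
of $s_i$, truncated at a suitable level, and consider the function of one
real variable
\[
 F_k(t)=-\log\int_{X_{reg}}\Big(1+\sum_i e^{a_it}|s_i|^2\Big)^{-1/k}d\mu.
\]
Theorem \ref{ideal} follows at once from three properties of $F_k$.
\begin{itemize}
\item It is convex, by the $L^2$ estimate for $\dbar$ (Lemma \ref{convex}).
\item Its slope at $+\infty$ is at most $\lct(X;I_Z)$, by an integration
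over one polydisc (Lemma \ref{slope}).
\item Its slope at $0$ is at least
$\frac{n}{n+1}\big(((-K_X)^n)/\mult_ZX\big)^{1/n}-o(1)$ as $k\to\infty$,
by peak sections and a count (Lemma \ref{peak} and the proof of Theorem
\ref{main}).
\end{itemize}

Each of these has a history. The convexity and its proof are Berndtsson's
\cite{bern98,bern15}. The polydisc computation is that of
\cite[Section 3.2]{rtz21}, where Bergman rays given by adapted orthonormal
bases are used to compare balanced metrics with basis divisors. Peak
sections are due to Tian \cite{tia90}, and were used on normal spaces in
\cite{cmm17}. The count is that of Fujita and Liu. The plan of bounding a
volume by comparing the two end slopes of such a convex function is that
of the recent proofs of Ehrhart's volume conjecture \cite{oai26,ehr}, which
are the closest precedents for our argument. They take place on
$(\bC^*)^n$, and use respectively a limit of Bergman rays and a ray of
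plurisubharmonic envelopes.

What we add is a way to carry out this plan on a singular variety with
almost no information about the metric near the singular set. The device
is the constant term $1$ in the definition of $F_k$. It makes the weights
smooth and strictly positively curved on $X_{reg}$, and it makes the
integrand bounded. As a result, a pointwise lower bound for the Bergman
function is enough, with no uniformity, and no limiting ray has to be
constructed.
\medskip

Section \ref{prelim} states the $L^2$ estimate and draws from it the two
consequences that we need. Section \ref{pf} proves Theorems \ref{ideal} and
\ref{valuation}. Liu also obtained both inequalities under the weaker
hypothesis of Ding-semistability. So that nothing is lost, Section
\ref{ding} derives this case from the definition, by a shortened form of
Fujita's construction. It is not used in Section \ref{pf}. We do not
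discuss the cases of equality treated in \cite{liu18}.

\subsection*{Notation}
We write $L=-K_X$, $U=X_{reg}$ and $I=I_Z$. Lebesgue measure in a
coordinate chart is $d\lambda$, and
$dd^c=\frac{\sqrt{-1}}{2\pi}\partial\dbar$. A K\"ahler form $\omega$ with
$\omega^n=e^{-\varphi}d\lambda$ has Ricci form $\Ric(\omega)=dd^c\varphi$.
As in \cite{liu18}, a \emph{K\"ahler-Einstein metric} on $X$ is a K\"ahler
form $\omega$ on $U$ with $\Ric(\omega)=\omega$ and $\int_U\omega^n=(L^n)$.

For a prime divisor $E$ on a resolution $Y$ of $X$, put
$A_X(E)=1+\ord_E(K_{Y/X})>0$. Then
\[
 \lct(I)=\lct(X;I)=\inf_{\ord_E(I)>0}\frac{A_X(E)}{\ord_E(I)},\qquad
 \mult(I)=\mult_ZX=\lim_{j\to\infty}\frac{\ell(\cO_X/I^j)}{j^n/n!}.
\]
Summing over $j$ gives
\begin{equation}\label{sum}
 \sum_{j=1}^m\ell(\cO_X/I^j)=\big(\mult(I)+o(1)\big)\frac{m^{n+1}}{(n+1)!}
 \qquad(m\to\infty).
\end{equation}
For a real valuation $v$ centered at $p$, let $\fa_m(v)$ be the ideal of
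functions with $v\geq m$, let $\vol(v)=\lim n!\,\ell(\cO_X/\fa_m(v))/m^n$,
and let $A_X(v)$ be the log discrepancy of \cite{jm12,bdffu}. By
convention $\hvol(v)=+\infty$ when $A_X(v)=+\infty$.

\section{Preliminaries}\label{prelim}

In this section and in Section \ref{pf}, $X$ is a $\bQ$-Fano variety and
$\omega$ is a K\"ahler form on $U$ such that
\begin{equation}\label{hyp}
 \Ric(\omega)\geq\omega,\qquad V:=\int_U\omega^n<\infty.
\end{equation}
We put $\mu=\omega^n/V$. Integrals are over $U$ unless stated otherwise.

\subsection{The $L^2$ estimate}

The volume form $\omega^n$ is a Hermitian metric on $L|_U$ with curvature
$\Ric(\omega)$. Explicitly, if $\omega^n=e^{-\varphi}d\lambda$ in
coordinates $z$, then
\begin{equation}\label{norm}
 |s|^2=|h|^2e^{-k\varphi}\qquad\text{for }
 s=h\,(\partial_{z_1}\wedge\dots\wedge\partial_{z_n})^{\otimes k}.
\end{equation}
For a positive form $\theta$, locally equal to $dd^c\Phi$, we write
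$|\cdot|_\theta$ for the norm on $(0,1)$-forms given by the inverse of the
complex Hessian of $\Phi$.

\begin{thm}[H\"ormander, Demailly]\label{L2}
Let $k\geq0$ be an integer and $\psi$ a smooth real function on $U$ with
$\theta:=(k+1)\Ric(\omega)+dd^c\psi>0$. Let $f$ be a smooth section of $kL$
over $U$. Then some holomorphic section $s$ of $kL$ over $U$ satisfies
\[
 \int|f-s|^2e^{-\psi}d\mu\leq\int|\dbar f|_\theta^2\,e^{-\psi}d\mu .
\]
\end{thm}

This is \cite[Th\'eor\`eme 4.1]{dem82}, applied to $\dbar f$ viewed as an
$(n,1)$-form with values in $(k+1)L$. The weight is $(k+1)\varphi+\psi$,
and its curvature is taken as the K\"ahler metric. That theorem asks only
that $U$ carry \emph{some} complete K\"ahler metric. It does, being the
complement of an analytic set in a projective resolution of $X$
\cite[Th\'eor\`eme 0.2]{dem82}.

We also use the two classical extension theorems for a normal space.
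Holomorphic functions extend across $X\setminus U$. So do plurisubharmonic
functions \cite{gr56}, which are therefore locally bounded above near
$X\setminus U$. In particular, holomorphic functions on $U$ are constant.

\subsection{The Bergman function}

From now on $k$ is a positive integer with $kL$ Cartier. Let $\cH_k$ be the
space of holomorphic sections $s$ of $kL$ over $U$ with
$\|s\|^2:=\int|s|^2d\mu<\infty$. It is a subspace of $H^0(X,kL)$, so
$N_k:=\dim\cH_k=O(k^n)$. For an orthonormal basis $(s_i)$ of $\cH_k$, put
\[
 B_k=\sum_i|s_i|^2,\qquad D_k=\frac{Vk^n}{n!}.
\]
The function $B_k$ does not depend on the basis, and $\int B_k\,d\mu=N_k$.
By Cauchy-Schwarz, $|s|^2\leq B_k\|s\|^2$ for all $s\in\cH_k$.

The next lemma is standard, and we include the proof for completeness.

\begin{lem}\label{peak}
For every $q\in U$ we have $\liminf_{k\to\infty}B_k(q)/D_k\geq1$.
Consequently
\[
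 \varepsilon_k:=\int\max\{1-B_k/D_k,\,0\}\,d\mu\longrightarrow0.
\]
\end{lem}

\begin{proof}
Choose coordinates $z$ centered at $q$ and a holomorphic frame $\xi$ of $L$
with $|\xi|^2=e^{-\rho}$ and $\rho=|z|^2+O(|z|^3)$. Let $0\leq\chi\leq1$ be
a cut-off function that equals $1$ near $q$ and is supported in a ball on
which $\rho\geq|z|^2/2$. Put $f_k=\chi\xi^{k}$. By \eqref{hyp},
\[
 \omega^n\leq(dd^c\rho)^n=\big(1+O(|z|)\big)\,n!\,\pi^{-n}d\lambda .
\]
The substitution $z=w/\sqrt k$ and dominated convergence then give
$\|f_k\|^2\leq(1+o(1))/D_k$.

On the support of $\dbar\chi$ we have $\rho\geq\eta$ for some $\eta>0$.
So Theorem \ref{L2} with $\psi=0$ yields a holomorphic section $s$ with
$\|f_k-s\|^2=O(e^{-\eta k})$. In particular $s\in\cH_k$ and
$\|s\|^2\leq(1+o(1))/D_k$. For large $k$, the section $f_k-s$ is
holomorphic on the ball $|z|\leq k^{-1/2}$, where $k\rho$ is bounded
independently of $k$. The mean value inequality on this ball gives
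$|f_k-s|^2(q)=O(k^ne^{-\eta k})$. Hence $|s|^2(q)\to1$, and
$B_k(q)\geq|s|^2(q)/\|s\|^2\geq(1-o(1))D_k$.

The last assertion follows by bounded convergence.
\end{proof}

\subsection{Convexity}

Fix $k$, an orthonormal basis $(s_i)$ of $\cH_k$, and integers
$0\leq a_i\leq m$. For $t\in\bR$ define
\begin{equation}\label{ray}
 \psi_t=\frac1k\log\Big(1+\sum_ie^{a_it}|s_i|^2\Big),\qquad
 F(t)=-\log\int e^{-\psi_t}d\mu,
\end{equation}
and let $\nu_t=e^{F(t)-\psi_t}\mu$, a probability measure. Dots denote
derivatives in $t$. At each point, $k\dot\psi_t$ and $k\ddot\psi_t$ are the
mean and the variance of a probability distribution on $\{0,\dots,m\}$.
Thus $\dot\psi_t$, $\ddot\psi_t$ and $e^{-\psi_t}$ are bounded on
$U\times\bR$, and we may differentiate under the integral sign:
\begin{equation}\label{deriv}
 F'(t)=\int\dot\psi_t\,d\nu_t,\qquad
 F''(t)=\int\ddot\psi_t\,d\nu_t-\min_{c\in\bC}\int|\dot\psi_t-c|^2d\nu_t.
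\end{equation}

\begin{lem}\label{convex}
The function $F$ is convex.
\end{lem}

\begin{proof}
Write $t=\tau+\bar\tau$ with $\tau\in\bC$, and let $h_i$ represent $s_i$ in
a chart as in \eqref{norm}. Then
\[
 \Phi(z,\tau):=\varphi+\psi_t
 =\frac1k\log\Big(e^{k\varphi}+\sum_i|e^{a_i\tau}h_i|^2\Big).
\]
Since $\log\sum e^{u_j}$ is a convex function of $(u_j)$, smooth functions
$u_j$ satisfy
\[
 dd^c\log\sum_j e^{u_j}\geq\frac{\sum_j e^{u_j}dd^cu_j}{\sum_j e^{u_j}}.
\]
Hence $dd^c\Phi\geq e^{-k\psi_t}dd^c\varphi$ in the variables $(z,\tau)$,
first away from the zeros of the $h_i$ and then everywhere by continuity.
So the complex Hessian of $\Phi$ is positive semidefinite, and its
$z$-block $\theta_t=\Ric(\omega)+dd^c\psi_t$ is positive definite. The
Schur complement of this block is therefore nonnegative, that is,
\[
 |\dbar\dot\psi_t|^2_{\theta_t}\leq\ddot\psi_t .
\]
Apply the case $k=0$ of Theorem \ref{L2} to the function $\dot\psi_t$ and
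the weight $\psi_t$. It gives a holomorphic function on $U$, hence a
constant $c$, with
$\int|\dot\psi_t-c|^2d\nu_t\leq\int\ddot\psi_t\,d\nu_t$. By \eqref{deriv},
$F''(t)\geq0$.
\end{proof}

\section{Proofs of the main theorems}

\subsection{The K\"ahler-Einstein case}\label{pf}

Let $\sigma$ be a generator of $kL$ near $p$. We say that a section
$f\sigma$ \emph{lies in $I^j$} if $f\in I^j$.

\begin{lem}\label{slope}
If each $s_i$ in \eqref{ray} lies in $I^{a_i}$, then $F'(0)\leq\lct(I)$.
\end{lem}

\begin{proof}
Write $s_i=f_i\sigma$. Near $p$ we have
\begin{equation}\label{factor}
 e^{-\psi_t}\omega^n=\Big(|\sigma|^{-2}+\sum_ie^{a_it}|f_i|^2\Big)^{-1/k}
 \,|\sigma|^{-2/k}\omega^n .
\end{equation}
The function $\log|\sigma|^{-2}$ is plurisubharmonic on the smooth locus,
so $|\sigma|^{-2}$ is bounded near $p$.

Let $E$ be a prime divisor on a resolution $Y\to X$ with $b:=\ord_E(I)>0$,
and put $A=A_X(E)$. Then $E$ maps to $p$. Take a small coordinate polydisc
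$P$ around a general point of $E$, such that $E=\{y_1=0\}$ in $P$ and
$P\setminus E$ maps isomorphically onto an open subset of $U$. On $P$ the
generator $\sigma^{-1}$ of $kK_X$ is a unit times
$y_1^{k(A-1)}(dy_1\wedge\dots\wedge dy_n)^{\otimes k}$. After shrinking
$P$, we get from \eqref{norm} and from $f_i\in I^{a_i}$ that
\[
 |\sigma|^{-2/k}\omega^n\geq c\,|y_1|^{2A-2}d\lambda,\qquad
 |f_i|\leq C|y_1|^{ba_i}.
\]
Here and below the constants are positive and independent of $t$. On the
set $P_t=\{y\in P: 0<|y_1|^{2b}\leq e^{-t}\}$, the sum in parentheses in
\eqref{factor} is thus bounded independently of $t$. For $t\geq0$ this gives
\[
 e^{-F(t)}\geq c'\int_{P_t}|y_1|^{2A-2}d\lambda\geq c''e^{-At/b}.
\]
By Lemma \ref{convex}, $F(0)+tF'(0)\leq F(t)\leq At/b-\log c''$ for all
$t\geq0$. Hence $F'(0)\leq A/b$, and we take the infimum over $E$.
\end{proof}

Theorem \ref{ideal} is the case $\Ric(\omega)=\omega$, $V=(L^n)$ of the next
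statement. For smooth $X$ and a reduced point $Z$, the statement is Zhang's
volume bound \cite{zha22}.

\begin{thm}\label{main}
Let $\omega$ be a K\"ahler form on the smooth locus of an $n$-dimensional
$\bQ$-Fano variety, with $\Ric(\omega)\geq\omega$ and
$V=\int\omega^n<\infty$. Then every ideal $I$ cosupported at a closed point
satisfies
\[
 V\leq\left(1+\frac1n\right)^n\lct(I)^n\,\mult(I).
\]
\end{thm}

\begin{proof}
Put $x=(V/\mult(I))^{1/n}$. We must show that $\lct(I)\geq\frac{n}{n+1}x$.

Let $m=\lceil kx\rceil$. For $1\leq j\leq m$, the elements of $\cH_k$ that
lie in $I^j$ form a subspace of codimension at most $\ell(\cO_X/I^j)$. These
subspaces are nested, so some orthonormal basis $(s_i)$ of $\cH_k$ contains
a basis of each. Let $a_i$ be the largest $j\in\{0,\dots,m\}$ such that
$s_i$ lies in $I^j$. Then
\begin{equation}\label{count}
 \sum_i(m-a_i)=\sum_{j=1}^m\#\{i:a_i<j\}\leq\sum_{j=1}^m\ell(\cO_X/I^j).
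\end{equation}
Define $\psi_t$ and $F$ by \eqref{ray}. We have
\[
 \dot\psi_0=\frac mk(1-g),\qquad\text{where}\quad
 g=\frac{1+\sum_i(1-a_i/m)|s_i|^2}{1+B_k}\in[0,1].
\]
By Jensen's inequality,
$e^{-F(0)}=\int(1+B_k)^{-1/k}d\mu\geq(1+N_k)^{-1/k}$. As $\psi_0\geq0$, it
follows that $\nu_0\leq(1+N_k)^{1/k}\mu$. Lemma \ref{slope} and
\eqref{deriv} now give
\begin{equation}\label{key}
 \lct(I)\geq F'(0)\geq\frac mk\Big(1-(1+N_k)^{1/k}\int g\,d\mu\Big).
\end{equation}

Since $0\leq g\leq1$, we have
$g\leq g\,(1+B_k)/D_k+\max\{1-B_k/D_k,0\}$. We integrate this, using
$\|s_i\|=1$ and \eqref{count}:
\[
 \int g\,d\mu\leq\frac1{D_k}\Big(1+\frac1m\sum_{j=1}^m\ell(\cO_X/I^j)\Big)
 +\varepsilon_k .
\]
By \eqref{sum} and Lemma \ref{peak}, as $k\to\infty$ the right hand side
tends to
\[
 \frac{\mult(I)\,x^n}{(n+1)V}=\frac1{n+1}.
\]
Moreover $m/k\to x$ and $(1+N_k)^{1/k}\to1$. So \eqref{key} yields
$\lct(I)\geq\frac n{n+1}x$.
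\end{proof}

We pass from ideals to valuations as in \cite{mus02,liu18}, using two
general facts about a real valuation $v$ centered at a closed point of a
klt variety. The first is that $\lct(\fa)\,v(\fa)\leq A_X(v)$ for every
ideal $\fa$ cosupported at that point \cite{jm12,bdffu}. The second is that
$\vol(v)=\lim_m\mult(\fa_m(v))/m^n$ \cite{lm09,cut13}.

\begin{proof}[Proof of Theorem \ref{valuation}]
There is nothing to prove unless $A_X(v)$ is finite. The ideal $\fa_m(v)$ is
cosupported at the center of $v$, and $\lct(\fa_m(v))\leq A_X(v)/m$. So
\eqref{ineq1} gives
\[
 (L^n)\leq\left(1+\frac1n\right)^nA_X(v)^n\,\frac{\mult(\fa_m(v))}{m^n},
\]
and \eqref{ineq2} follows as $m\to\infty$.
\end{proof}

\subsection{The Ding-semistable case}\label{ding}

Here no metric is given, and $V$ denotes $(L^n)$. We recall the definition
from \cite{ber16,fuj18}. Let $(\cX,\cL)\to\bP^1$ be a normal test
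configuration of $(X,kL)$, compactified trivially at infinity. Let $D$ be
the $\bQ$-divisor supported on $\cX_0$ with
$K_{\cX/\bP^1}+D\sim_{\bQ}-\frac1k\cL$. Then
\[
 \Ding(\cX,\cL)=\sup\{c:(\cX,D+c\cX_0)\text{ is sub log canonical}\}-1
 -\frac{(\cL^{n+1})}{(n+1)k^{n+1}V},
\]
and $X$ is \emph{Ding-semistable} if this number is always nonnegative. In
that case it is also nonnegative when $\cL$ is only relatively semiample.
Indeed, $\cL$ and $K_{\cX}+D+c\cX_0$ are then pulled back from the relative
ample model, which therefore has the same invariant.

We use Fujita's approximation theorem in the following form
\cite[Theorem 11.4.11]{laz04}. Let $M$ be a big $\bQ$-Cartier divisor on a
projective variety of dimension $d$, and let $\cL_k$ be the moving part of
$|kM|$ on a birational model where the base ideal is invertible. Then
$\vol(M)=\limsup(\cL_k^{d})/k^d$, taken over sufficiently divisible $k$.

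\begin{thm}[\cite{liu18}]\label{semistable}
The inequalities \eqref{ineq1} and \eqref{ineq2} hold on every
Ding-semistable $\bQ$-Fano variety.
\end{thm}

\begin{proof}
The deduction of \eqref{ineq2} from \eqref{ineq1} did not use the metric,
so we prove \eqref{ineq1}. Fix a rational number $x>0$ with
$\mult(I)x^n<(n+1)V$. On $W=X\times\bP^1$, let $W_0=\{t=0\}$ be the fiber
over $0$, let $H=\mathrm{pr}_1^*L+xW_0$, and let $J=I+(t)$ be the ideal of
$Z\times\{0\}$. Then $H$ is ample, $(H^{n+1})=(n+1)xV$, and
$\ell(\cO_W/J^m)=\sum_{j=1}^m\ell(\cO_X/I^j)$.

Let $\beta:W'\to W$ be the blow up of $J$, write
$J\cdot\cO_{W'}=\cO_{W'}(-\Gamma)$, and put $M=\beta^*H-x\Gamma$. Sections
of $\cO_W(kH)\otimes J^{kx}$ pull back to sections of $kM$, so \eqref{sum}
gives
\begin{equation}\label{volM}
 \vol(M)\geq(n+1)xV-\mult(I)\,x^{n+1}>0.
\end{equation}

Let $k$ be sufficiently divisible. The base ideal of $|kM|$ is
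$\bG_m$-invariant. It is trivial away from $t=0$, because $|kL|$ is free
and $t^{kx}\in J^{kx}$. Let $\cX$ be its normalized blow up, and let
$\pi:\cX\to W$ be the induced map. The moving part of $|kM|$ on $\cX$ is a
free divisor $\cL_k=\pi^*(kH)-G$. Here $G$ is invariant, is supported on
$\cX_0$, and is at least the pull-back of $kx\Gamma$. Thus $(\cX,\cL_k)$ is
a semiample test configuration of $(X,kL)$, and
\[
 K_{\cX}+D+c\cX_0=\pi^*K_W+\tfrac1kG+(c-x)\cX_0 .
\]

Let $E$ be a prime divisor on a resolution $Y$ of $X$, with $A=A_X(E)$ and
$b=\ord_E(I)>0$. Let $w$ be the monomial valuation on $Y\times\bP^1$ with
weight $1$ along $E\times\bP^1$ and weight $b$ along $Y\times\{0\}$. It is
divisorial, with $A_W(w)=A+b$ and $w(J)=w(t)=b$. Hence $w(G)\geq kxb$, and
the log discrepancy of $w$ with respect to $(\cX,D+c\cX_0)$ is
\[
 A+b-\tfrac1kw(G)-(c-x)b\leq A-(c-1)b .
\]
If the pair is sub log canonical, then $c-1\leq A/b$ for every $E$, that
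is, $c-1\leq\lct(I)$. So $\Ding(\cX,\cL_k)\geq0$ implies
$\lct(I)\geq(\cL_k^{n+1})/((n+1)k^{n+1}V)$. By Fujita's approximation
theorem and \eqref{volM},
\[
 \lct(I)\geq\frac{\vol(M)}{(n+1)V}\geq x-\frac{\mult(I)\,x^{n+1}}{(n+1)V}.
\]
Letting $x$ tend to $(V/\mult(I))^{1/n}$ gives \eqref{ineq1}.
\end{proof}

\end{document}
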